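\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ic}{{\mathrm i}}
\newcommand{\diam}{{\mathsf{diam}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Real Zeros of Random Polynomials Spanned by OPUC]{A Short Proof of the Logarithmic Estimates for \\ Real Zeros of Random Polynomials Spanned by OPUC}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let \( \mu \) be a conjugate-symmetric probability measure on the unit circle, and let \( P_n \) be a linear combination of its first \( n \) orthonormal polynomials with independent standard Gaussian coefficients. Yattselev and Yeager proved that \( P_n \) has on average at most \( (2/\pi)\log n+\mathcal O(1) \) real zeros if \( \mu \) is doubling near \( 1 \) and \( -1 \), and that this bound is asymptotically attained if the recurrence coefficients satisfy \( \alpha_k=\mathcal O(k^{-p}) \) for some \( p>3/2 \). We give a short, elementary proof of both statements. It also strengthens the second one: the average equals \( (2/\pi)\log n+\mathcal O(1) \) whenever \( \sum|\alpha_k|<\infty \).
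\end{abstract}

\subjclass[2020]{Primary: 30C15; Secondary: 41A17, 42C05, 60G15}

\maketitle

\section{Introduction and Main Results}

Kac \cite{Kac43} proved that a polynomial of degree \( n-1 \) with independent standard real Gaussian coefficients has on average \( (2/\pi+o(1))\log n \) real zeros, and Wilkins \cite{Wilk88} later refined this to a complete asymptotic expansion. Edelman and Kostlan \cite{EdKos95} gave a geometric treatment that applies to other bases. Let \( \varphi_0\equiv1,\varphi_1,\varphi_2,\ldots \) be real polynomials with \( \deg\varphi_i=i \), and let
\[
P_n(z) = \eta_0\varphi_0(z)+\cdots+\eta_{n-1}\varphi_{n-1}(z),
\]
where the \( \eta_i \) are independent standard real Gaussian variables. Put
\[
v(x) := \big(\varphi_0(x),\ldots,\varphi_{n-1}(x)\big), \quad K_n(x,y) := v(x)\cdot v(y).
\]
Their formula says that the number \( N_n(\R) \) of real zeros of \( P_n \) has expectation \( \int_\R\rho_n(x)\dd x \), where the intensity \( \rho_n\geq0 \) is given by
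\begin{equation}
\label{EK}
\pi^2\rho_n^2(x) = \partial_x\partial_y\log K_n(x,y)\big|_{y=x} = \frac{|v(x)|^2|v^\prime(x)|^2-(v(x)\cdot v^\prime(x))^2}{|v(x)|^4}.
\end{equation}

From now on, \( \varphi_i=\kappa_i\Phi_i \), with \( \kappa_i>0 \) and \( \Phi_i \) monic, are the orthonormal polynomials of a probability measure \( \mu \) on the unit circle \( \T \) that has infinite support and is invariant under conjugation. Their coefficients are real, and normalized arclength gives the model of Kac. We need the following textbook facts \cite[Sections~1.5, 1.7, and~2.2]{Simon1}. Set \( \Phi_n^*(z):=z^n\Phi_n(1/z) \) and \( \varphi_n^*:=\kappa_n\Phi_n^* \). There are recurrence coefficients \( \alpha_k\in(-1,1) \) such that
\begin{equation}
\label{recurrence}
\Phi_{k+1} = z\Phi_k-\alpha_k\Phi_k^*, \quad \Phi_{k+1}^* = \Phi_k^*-\alpha_kz\Phi_k, \quad \kappa_n^{-2} = \prod_{k<n}\big(1-\alpha_k^2\big).
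\end{equation}
All zeros of \( \Phi_n \) lie in the open unit disk \( \D \), so \( b_n:=\Phi_n/\Phi_n^* \) is a Blaschke product of degree \( n \). The measures \( |\varphi_n(e^{\ic\theta})|^{-2}\dd\theta/2\pi \) converge weakly to \( \mu \). Finally, the Christoffel--Darboux formula reads
\begin{equation}
\label{CD}
K_n(x,y) = \varphi_n^*(x)\varphi_n^*(y)\frac{1-b_n(x)b_n(y)}{1-xy}.
\end{equation}

This model was studied by Yattselev and Yeager \cite{YY}. Their starting point is the following form of the intensity \cite[Theorem~1.1]{YY}, which we rederive in a few lines.

\begin{proposition}
\label{prop:intensity}
For real \( x\neq\pm1 \) we have
\begin{equation}
\label{intensity}
\rho_n(x) = \frac1\pi\frac{\sqrt{1-h_n^2(x)}}{|1-x^2|}, \quad h_n(x) := \frac{(1-x^2)b_n^\prime(x)}{1-b_n^2(x)}.
\end{equation}
Consequently, \( \E(N_n(\R))=2\int_{-1}^1\rho_n(x)\dd x \).
\end{proposition}

Given an arc \( I\subset\T \), write \( 2I \) for the concentric arc of twice the length. We say that \( \mu \) is \emph{doubling} on an arc \( T \) if, for some constant \( L \), the inequality \( \mu(2I)\leq L\mu(I) \) holds whenever \( 2I\subseteq T \).

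\begin{theorem}
\label{thm:main}
If \( \mu \) is doubling on an arc centered at \( 1 \) and on an arc centered at \( -1 \), then
\begin{equation}
\label{upper}
\E(N_n(\R)) \leq \frac2\pi\log n+\mathcal O(1).
\end{equation}
If \( \sum_k|\alpha_k|<\infty \), then
\begin{equation}
\label{exact}
\E(N_n(\R)) = \frac2\pi\log n+\mathcal O(1).
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.4]{YY}, which asserts \eqref{upper} under the same hypothesis, and \eqref{exact} with error \( o(\log n) \) when \( \alpha_k=\mathcal O(k^{-p}) \) for some \( p>3/2 \). For weights that are analytic and positive on \( \T \), Aljubran and Yattselev \cite{AY} obtained a complete expansion. We have not found \eqref{exact} in the literature under summability alone.

As in \cite{YY}, we split \( (-1,1) \) into a central part and two small end intervals. The simplification lies in how each is handled.

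On the end intervals, \cite{YY} bounds the numerator and the denominator in \eqref{EK} separately. This requires two-sided estimates of the Christoffel function at complex points, whose proof occupies several pages and draws on results of Andrievskii, Varga, and Levin and Lubinsky. We observe instead that \( \pi\rho_n(x) \) is at most \( \|Q\|/\|(z-x)Q\| \) for some polynomial \( Q \), the norms being those of \( L^2(\mu) \). A single inequality of Schur type then suffices, and we prove it by looking at the point where one auxiliary polynomial is largest. Schur inequalities for doubling weights are due to Mastroianni and Totik \cite{MastTot00}, who also use powers of the Fej\'er kernel for localization; see \cite{Erd03,Var13} for related work on subarcs and on locally doubling measures. The other devices in that proof are classical: the change of variable is the one behind Videnskii's inequality, and arguing near a maximum point is the usual way to prove Nikolskii inequalities.

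On the central part, \cite{YY} shows that \( h_n\to0 \) uniformly, and this is where \( p>3/2 \) is used. We need only that \( b_n \) has bounded total variation, which is almost immediate from \eqref{recurrence}.

Apart from \eqref{EK} and the facts listed above, we use only the inequalities of Bernstein and Markov \cite[Section~5.1]{BE}: if \( G \) is a real polynomial of degree at most \( N \) and \( |G|\leq M \) on \( [-1,1] \), then on this interval
\begin{equation}
\label{BM}
\sqrt{1-t^2}\,|G^\prime(t)| \leq NM \quad \text{and} \quad |G^\prime(t)| \leq N^2M.
\end{equation}

\section{Proof of Proposition~\ref{prop:intensity}}

Let \( x,y\in(-1,1) \) and apply \( \partial_x\partial_y\log \) to \eqref{CD}. The factors \( \varphi_n^* \) drop out. Since \( -\partial_x\partial_y\log(1-f(x)f(y))=f^\prime(x)f^\prime(y)(1-f(x)f(y))^{-2} \), formula \eqref{EK} becomes
\[
\pi^2\rho_n^2(x) = \frac1{(1-x^2)^2}-\frac{b_n^\prime(x)^2}{(1-b_n^2(x))^2}.
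\]
Both sides are rational functions, so \eqref{intensity} holds for all real \( x\neq\pm1 \). Next, \( b_n(1/x)=1/b_n(x) \) gives \( h_n(1/x)=h_n(x) \). Hence \( \rho_n(x)|\dd x| \) is invariant under \( x\mapsto1/x \), which proves the last claim. \qed

\section{Proof of Theorem~\ref{thm:main}}

Below, \( \|\cdot\| \) is the norm of \( L^2(\mu) \), and the constants implied by \( \lesssim \) and \( \gtrsim \) depend only on \( \mu \). We put \( \Delta_n:=[-1+1/n,1-1/n] \) and note that
\begin{equation}
\label{log}
\int_{\Delta_n}\frac{\dd x}{1-x^2} = \log(2n-1).
\end{equation}

\subsection{A Schur-Type Inequality}

\begin{lemma}
\label{lem:Schur}
If \( \mu \) is doubling on an arc \( T \) centered at \( 1 \), then \( \|Q\|\lesssim n\|(z-1)Q\| \) for all \( n\geq1 \) and all real polynomials \( Q \) of degree at most \( n \).
\end{lemma}

\begin{proof}
We first pass to an interval. Fix \( \omega\in(0,\pi/5) \) such that \( e^{\ic\theta}\in T \) for \( |\theta|\leq5\omega \), and write the doubling constant as \( L=2^s \), where we may take \( s>0 \). Suppose that arcs \( I,J \) lie in a subarc of \( T^\prime:=\{e^{\ic\theta}:|\theta|\leq\omega\} \) of length \( d \). The first of the arcs \( 2J,4J,\ldots \) that is longer than \( 2d \) contains \( I \). Its length is at most \( 4d \), so it lies in \( T \). Hence \( \mu(I)\leq(4d/|J|)^s\mu(J) \). The substitution \( t=\sin(\theta/2)/\sin(\omega/2) \) is a bi-Lipschitz map of \( T^\prime \) onto \( [-1,1] \). Therefore the image \( \nu \) of \( \mu|_{T^\prime} \) satisfies
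\begin{equation}
\label{doubling}
\nu(I) \lesssim \big(\diam(I\cup J)/|J|\big)^s\nu(J)
\end{equation}
for all intervals \( I,J\subseteq[-1,1] \). As \( Q \) is real, \( R(t):=|Q(e^{\ic\theta})|^2 \) is a polynomial in \( \cos\theta \), and so an even polynomial in \( t \) of degree at most \( 2n \). Also, \( |e^{\ic\theta}-1|=2\sin(\omega/2)|t| \). Let \( I:=[-1/n,1/n] \). Outside the arc corresponding to \( I \) we have \( n|z-1|\gtrsim1 \), so it suffices to prove that
\begin{equation}
\label{goal}
\int_IR\,\dd\nu \lesssim \int_{-1}^1(nt)^2R\,\dd\nu.
\end{equation}

The Fej\'er kernel \( q(\sin\psi):=\big(\sin n\psi/(n\sin\psi)\big)^2 \) defines an even polynomial \( q \) of degree \( 2n-2 \) with
\begin{equation}
\label{Fejer}
q \geq 4/\pi^2 \ \text{ on } I, \qquad 0\leq q(t) \leq 4(1+n|t|)^{-2} \ \text{ on } [-1,1].
\end{equation}
Fix an integer \( m\geq s+1 \). The polynomial \( G:=Rq^m \) is even, is nonnegative on \( [-1,1] \), and has degree at most \( N:=2(m+1)n \). Let its maximum \( M \) over \( [-1,1] \) be attained at \( t_0\in[0,1] \), and put \( \lambda:=1+nt_0 \). Since \( 1\leq\sqrt{1-t^2}+|t| \), we get from \eqref{BM} that
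\[
|G^\prime(t)| \leq \big(N+N^2|t|\big)M \lesssim n\lambda M, \quad t\in[-1,1], \ |t-t_0|\leq1/n.
\]
Thus there is \( c\in(0,1/4] \), depending only on \( m \), such that \( G\geq M/2 \) at all points of \( [-1,1] \) within \( 2\ell \) of \( t_0 \), where \( \ell:=c/(n\lambda) \). Let \( J:=[t_0+\ell,t_0+2\ell] \) if \( t_0\leq1/2 \), and \( J:=[t_0-\ell,t_0] \) otherwise. Then \( J\subseteq[\ell,1] \).

On \( J \) we have \( nt\geq c/\lambda \) and \( 1+nt\geq\lambda/2 \), so \eqref{Fejer} gives \( (nt)^2R\gtrsim\lambda^{2m-2}M \) there. On \( I \), it gives \( R\lesssim M \). Moreover, \( I\cup J\subseteq[-\lambda/n,\lambda/n] \) and \( |J|=\ell \), so \( \nu(I)\lesssim\lambda^{2s}\nu(J) \) by \eqref{doubling}. Altogether,
\[
\int_IR\,\dd\nu \lesssim M\nu(I) \lesssim \lambda^{2s}M\nu(J) \lesssim \lambda^{2s+2-2m}\int_J(nt)^2R\,\dd\nu.
\]
As \( \lambda\geq1 \) and \( m\geq s+1 \), this proves \eqref{goal}.
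\end{proof}

\subsection{Upper Estimate}
\label{ss:upper}

We claim that \( \rho_n\lesssim n \) on \( [-1,1] \). Fix \( x\in[0,1] \) and let \( w\in\R^n \) be the component of \( v^\prime(x) \) orthogonal to \( v(x) \). By \eqref{EK}, \( \pi\rho_n(x)=|w|/|v(x)| \), and we may assume that \( w\neq0 \). The real polynomial \( w\cdot v(z)=\sum_iw_i\varphi_i(z) \) has norm \( |w| \), vanishes at \( x \), and has derivative \( |w|^2 \) there. Writing it as \( (z-x)Q(z) \), we get
\[
\|(z-x)Q\| = |w| \quad \text{and} \quad |w|^2 = Q(x) \leq \|Q\|\,|v(x)|,
\]
where the last step is the Cauchy--Schwarz inequality for the expansion of \( Q \) in the \( \varphi_i \). For \( z\in\T \) we have \( |z-1|\leq|z-x|+(1-x)\leq2|z-x| \). Therefore, by Lemma~\ref{lem:Schur},
\[
\pi\rho_n(x) = \frac{|w|}{|v(x)|} \leq \frac{\|Q\|}{\|(z-x)Q\|} \leq \frac{2\|Q\|}{\|(z-1)Q\|} \lesssim n.
\]
Replacing \( \mu \) by its image under \( z\mapsto-z \) replaces \( \rho_n(x) \) by \( \rho_n(-x) \), so the same bound holds on \( [-1,0] \).

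It follows that \( [-1,1]\setminus\Delta_n \) contributes \( \mathcal O(1) \) to \( \E(N_n(\R))=2\int_{-1}^1\rho_n\,\dd x \). On \( \Delta_n \) we have \( \pi\rho_n(x)\leq1/(1-x^2) \) by \eqref{intensity}, and \eqref{log} yields \eqref{upper}.

\subsection{Lower Estimate}

Assume now that \( \sum_k|\alpha_k|<\infty \), and put \( A:=\prod_k(1-|\alpha_k|)^{-1}<\infty \). Let \( \|f\|_W \) be the sum of the moduli of the coefficients of a polynomial \( f \). By \eqref{recurrence}, we have \( \|\Phi_{k+1}\|_W\leq(1+|\alpha_k|)\|\Phi_k\|_W \) and \( \Phi_{k+1}^*=(1-\alpha_kzb_k)\Phi_k^* \). This gives the bounds
\begin{equation}
\label{Wiener}
\|\Phi_n^*\|_W = \|\Phi_n\|_W \leq A \quad \text{and} \quad |\Phi_n^*| \geq 1/A \ \text{ on } \overline\D,
\end{equation}
familiar from the proof of Baxter's theorem \cite[Section~5.2]{Simon1}. Since also \( 1\leq\kappa_n^2\leq A \), the densities \( |\varphi_n|^{-2}=|\varphi_n^*|^{-2} \) lie between \( A^{-3} \) and \( A^2 \) on \( \T \). Passing to the weak limit, we see that \( \mu \) is comparable to arclength. It is therefore doubling, and \eqref{upper} holds. Only the reverse inequality remains.

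Each monomial has total variation at most \( 2 \) on \( [-1,1] \), and \( b_n^\prime=(\Phi_n^\prime-b_n(\Phi_n^*)^\prime)/\Phi_n^* \). Hence, by \eqref{Wiener},
\begin{equation}
\label{variation}
\int_{-1}^1|b_n^\prime|\,\dd x \leq A\int_{-1}^1\big(|\Phi_n^\prime|+|(\Phi_n^*)^\prime|\big)\dd x \leq 4A^2.
\end{equation}
Next, for \( x\in(-1,1) \), the recurrence and the inequality \( |\tanh(a-a^\prime)|\leq|\tanh a|+|\tanh a^\prime| \) give
\[
|b_{k+1}(x)| = \left|\frac{xb_k(x)-\alpha_k}{1-\alpha_kxb_k(x)}\right| \leq |x|\,|b_k(x)|+|\alpha_k|.
\]
Iterating from \( k=\lfloor n/2\rfloor \), we obtain an estimate of the kind used in \cite[Section~3.3]{YY}:
\[
|b_n(x)| \leq |x|^{n/2}+\sum_{k\geq\lfloor n/2\rfloor}|\alpha_k| \leq e^{-1/2}+o(1), \quad x\in\Delta_n.
\]
Thus \( b_n^2\leq1/2 \) on \( \Delta_n \) for all large \( n \). For such \( n \), formula \eqref{intensity} and the inequality \( \sqrt{1-h_n^2}\geq1-|h_n| \) give
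\[
\pi\rho_n(x) \geq \frac1{1-x^2}-2|b_n^\prime(x)|, \quad x\in\Delta_n.
\]
Integrating and using \eqref{log} and \eqref{variation}, we conclude that
\[
\E(N_n(\R)) \geq 2\int_{\Delta_n}\rho_n(x)\dd x \geq \frac2\pi\big(\log(2n-1)-8A^2\big).
\]
Together with \eqref{upper}, this proves \eqref{exact}. \qed

\end{document}
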